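\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Rational Bergman kernels and ball quotients without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded pseudoconvex domain in $\bC^2$ with rational Bergman kernel is either a finite quotient of the ball, up to a rational map and pluripolar sets, or is bounded by Levi-flat hypersurfaces. No regularity of the boundary is assumed. As an application, the ball is the only such domain with $C^1$ boundary. The main step, valid in every dimension, is that a spherical piece of the boundary cannot end along an edge.
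\end{abstract}

\maketitle

\section{Introduction}

This paper asks which domains in $\bC^2$ have a rational Bergman kernel when nothing is assumed about the boundary. We give a complete answer for domains whose boundary is not Levi-flat. The proof rests on a result, valid in all dimensions, about the way in which pieces of the boundary of such a domain can meet.

Bell \cite{Bell95} showed that a finitely connected planar domain has a rational Bergman kernel exactly when it is simply connected and has a rational Riemann map. Ebenfelt, Xiao and Xu proved that a smoothly bounded pseudoconvex domain in $\bC^2$ has a rational kernel exactly when it admits a rational biholomorphism onto the ball. They did this first for strongly pseudoconvex domains \cite{EXX1} and then in general \cite{EXX2}. Ebenfelt, Ganguly and Xiao \cite{EGX} treated two-dimensional Stein spaces with smooth finite type boundary, and found quotients of the ball by fixed point free groups. These proofs need a $C^\infty$ boundary. They exclude weakly pseudoconvex points by the expansion of Hsiao and Savale \cite{HS}, and then uniformize a compact spherical CR manifold.

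The explicitly known rational kernels, however, mostly belong to domains with singular boundary. Examples are
\begin{equation}\label{eq:examples}
\{|z_1|^{2/a}+|z_2|^{2/b}<1\},\qquad a,b\in\mathbb N
\end{equation}
(see \cite{BFS}), the symmetrized bidisc \cite{EZ}, and the Hartogs triangle and other monomial polyhedra \cite{BCEM}. Each is a finite quotient of the ball or of the bidisc, up to analytic subsets. We show that this is no accident once the boundary has a single strongly pseudoconvex point.

For a finite group $\Gamma\subset U(n)$, we regard $\bB^n/\Gamma$ as an open subset of the affine variety $\bC^n/\Gamma$. The group may have fixed points on the sphere.

\begin{definition}
A domain $\Omega\subset\bC^n$ is a \emph{rational ball quotient} if there are a finite group $\Gamma\subset U(n)$ and a rational map $G\colon\bC^n\dashrightarrow\bC^n/\Gamma$ with the following property: $G$ maps the complement of a closed pluripolar subset of $\Omega$ biholomorphically onto the complement of a closed pluripolar subset of $\bB^n/\Gamma$.
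\end{definition}

Pluripolar sets must be allowed, since the Bergman kernel does not see them. A bounded pseudoconvex domain $\Omega$ with rational kernel becomes semialgebraic once a pluripolar set is filled in (Lemma \ref{lem:max}). We write $\Omega^*$ for the filled domain.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\bC^2$ be a bounded pseudoconvex domain, with Bergman kernel $K$.
\begin{enumerate}[\rm (i)]
\item If $K$ is rational, then either $\Omega$ is a rational ball quotient, or $\partial\Omega^*$ is Levi-flat outside a semialgebraic set of dimension at most two. In particular, suppose that $\partial\Omega$ has one strongly pseudoconvex point, or that it contains no analytic disc. Then $K$ is rational if and only if $\Omega$ is a rational ball quotient.
\item If $\partial\Omega$ is of class $C^1$, then $K$ is rational if and only if there is a rational biholomorphism $\Omega\to\bB^2$.
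\end{enumerate}
\end{theorem}

Some comments are in order. First, strongly pseudoconvex and Levi-flat pieces never occur together in the boundary of a domain as in (i). Second, $C^1$ cannot be weakened to Lipschitz in (ii), as the convex domain $\{|z_1|^2+|z_2|<1\}$ shows. Third, the hypothesis in \cite{EGX} is rationality in local charts of a Stein space, so that theorem is not a special case of ours. Fourth, the Levi-flat alternative does occur, and we do not classify it. We expect it to consist of finite quotients of products of two bordered Riemann surfaces.

Theorem \ref{thm:main} is deduced from a result in arbitrary dimension. Call $p\in\partial\Omega$ \emph{spherical} if there is a biholomorphic map $F$, defined on a neighborhood $U$ of $p$, with $F(\Omega\cap U)=\bB^n\cap F(U)$.

\begin{theorem}\label{thm:spherical}
Let $\Omega\subset\bC^n$, $n\geq2$, be a bounded pseudoconvex domain with at least one spherical boundary point. Then the Bergman kernel of $\Omega$ is rational if and only if $\Omega$ is a rational ball quotient.
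\end{theorem}

For $n\geq3$, ``spherical'' cannot be replaced by ``strongly pseudoconvex''. The domain $\{|w|^2<\varrho(z)\}\subset\bC^3$, where $z$ lies in the bidisc and $\varrho=(1-|z_1|^2)(1-|z_2|^2)$, has the rational kernel $\pi^{-3}\sum_j(j+1)(j+2)^2|w|^{2j}\varrho^{-j-3}$. Its boundary is strongly pseudoconvex and nowhere spherical where $w\ne0$. Whether a \emph{smoothly bounded} strongly pseudoconvex domain in $\bC^n$, $n\geq 3$, with rational kernel must be a ball was asked in \cite{EXX1}. We do not settle that question.

When the boundary is compact and smooth, the germ $F$ can be continued along it, as in Chern--Ji \cite{CJ} and Nemirovski--Shafikov \cite{NS}. In our setting the spherical piece could stop at a corner, or continue tangentially into another hypersurface. Theorem \ref{thm:edge} below excludes both. We blow up the domain at a generic point of the edge and show that the limiting kernels cannot come from a rational function. The scaling is that of Pinchuk, used for Bergman kernels by Boas, Straube and Yu \cite{BSY}. Huang, James and Li \cite{HJL} have applied scaling at corners to the Bergman--Einstein problem.

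Section \ref{sec:edge} proves the absence of edges, using two analytic facts that are established in Appendices \ref{app:scaling} and \ref{app:model}. Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:spherical} and \ref{thm:main}.

\section{Spherical faces have no edges}\label{sec:edge}

Let $\Omega\subset\bC^n$, $n\geq 2$, be a bounded pseudoconvex domain with rational Bergman kernel. Write $K(z)=K(z,\bar z)$. By polarization,
\[
K(z,\bar w)=P(z,\bar w)/Q(z,\bar w),\qquad z,w\in\Omega,
\]
with coprime polynomials $P,Q$. We may take $Q(z,\bar z)$ to be real. Since $P$ and $Q$ are coprime,
\begin{equation}\label{eq:coprime}
Q\neq0\ \text{at every point near which } P/Q \text{ extends holomorphically.}
\end{equation}
Let $\Omega^*$ be the component of $\{Q(z,\bar z)\ne0\}$ that contains $\Omega$. Dimensions of semialgebraic sets are always real dimensions; see \cite{BCR} for their basic properties.

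\begin{lemma}\label{lem:max}
The set $\Omega^*\setminus\Omega$ is pluripolar and closed in $\Omega^*$. The domain $\Omega^*$ is bounded, semialgebraic and pseudoconvex, and its Bergman kernel is $K$.
\end{lemma}

\begin{proof}
Pflug and Zwonek \cite{PZ} proved the following. If the Bergman kernel of a bounded pseudoconvex domain $\Omega$ is bounded near $b\in\partial\Omega$, then $U\setminus\Omega$ is pluripolar for some neighborhood $U$ of $b$. This applies to every $b\in\partial\Omega\cap\Omega^*$. Hence $\overline\Omega\cap\Omega^*$ is open and closed in $\Omega^*$. It follows that $\Omega^*\subset\overline\Omega$ and that $\Omega^*\setminus\Omega$ is pluripolar. Square integrable holomorphic functions extend across closed pluripolar sets, so the two kernels agree.

Let $\Delta\subset\bC^n$ be a biholomorphically embedded polydisc whose Hartogs figure lies in $\Omega^*$. Then $K(z,\bar w)$ extends to all $z,w\in\Delta$. By \eqref{eq:coprime}, $\Delta\subset\Omega^*$. This property characterizes pseudoconvexity \cite[Chapter II]{FG}.
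\end{proof}

A spherical point of $\partial\Omega$ is also a spherical point of $\partial\Omega^*$. For the rest of this section we assume that $\Omega=\Omega^*$ and that $p$ is a spherical point, with map $F$. We shall move $p$ slightly along $\partial\Omega$ whenever convenient.

Since $\partial\Omega\subset\{Q=0\}$, the germ $F$ is algebraic by Webster's theorem \cite{We}. The Zariski closure of its graph is an irreducible $n$-dimensional variety in $\bC^n\times\bC^n$. Denote its two projections by $\pi$ and $F$. Choose an algebraic hypersurface $Z\not\ni p$ so that the part $Y$ of this variety over $\bC^n\setminus Z$ has three properties: $Y$ is smooth, $\pi\colon Y\to\bC^n\setminus Z$ is a finite covering, and $F\colon Y\to\bC^n$ is locally biholomorphic.

Let $\tilde p=(p,F(p))\in Y$. Let $W$ be the component of $\pi^{-1}(\Omega)$ that contains the graph of $F$ over $\Omega$ near $p$. Writing $Q$ also for its pullback, we see that $W$ is a component of $\{x\in Y:Q(x,\bar x)\ne0\}$.

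Let $k(x,\bar x')$ be the Bergman kernel expressed in the local coordinates $F$. That is, $k$ is the pullback of $P/Q$ multiplied by the nowhere vanishing Jacobian factors. It is a rational function on $Y\times\overline Y$, regular where $Q\neq0$. Put
\[
r(x,\bar x')=1-\langle F(x),F(x')\rangle,\qquad S=\{r=0\}\subset Y\times\overline Y,\qquad \Sigma=\{x\in Y:|F(x)|=1\}.
\]

We also use the Siegel domain
\[
\cH=\{(z',w)\in\bC^{n-1}\times\bC:\rho>0\},\qquad \rho=\im w-|z'|^2,
\]
whose Bergman kernel is $c_n\rho^{-n-1}$ with $c_n=n!/(4\pi^n)$. A \emph{Siegel chart} at $x\in\Sigma$ is the composition of $F$ with a Cayley transform $\bB^n\to\cH$ that takes $F(x)$ to $0$. For $q=(q',q_n)\in\partial\cH$ and $\delta>0$, set
\[
A_{q,\delta}(z',w)=\big(q'+\sqrt\delta\,z',\ q_n+2i\sqrt\delta\,\langle z',q'\rangle+\delta w\big).
\]
Then $\rho\circ A_{q,\delta}=\delta\rho$ and $|\det A_{q,\delta}'|^2=\delta^{n+1}$.

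We say that open sets $\cC_j$ \emph{converge} to an open set $T$ if two conditions hold: each compact subset of $T$ eventually lies in $\cC_j$, and each compact subset of $\bC^n\setminus\overline T$ is eventually disjoint from $\cC_j$. By Lemma \ref{lem:scaling}, if a local component of $\Omega$ converges after rescaling to a convex domain $T$, then the rescaled kernels converge to $K_T$.

\begin{lemma}\label{lem:polar}
The hypersurface $S$ is irreducible. At its generic points, $r^{n+1}k$ is regular and equals $n!/\pi^n$. Consequently $Q$ vanishes on $\Sigma$, and $F(W)\subset\bB^n$.
\end{lemma}

\begin{proof}
The hypersurface $S$ is smooth and $S\to\overline Y$ is a submersion. So the irreducible components of $S$ are disjoint, and each of them dominates $\overline Y$. The generic fiber is the preimage under $F$ of a generic hyperplane. It is irreducible by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, because $n\geq2$. Hence $S$ is irreducible.

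The points $(x,\bar x)$, with $x\in\Sigma$ near $\tilde p$, form a maximally totally real submanifold of $S$. They are therefore Zariski dense in $S$. Lemma \ref{lem:scaling} with $T=\cH$ shows that $r^{n+1}k\to n!/\pi^n$ as we approach any of them radially. This proves the second statement. It follows that $Q=0$ on $S$, and so the connected set $W$ does not meet $\Sigma$.
\end{proof}

Let $N$ be the intersection of $\Sigma$ with the closure of $\{x:Q(x,\bar x)=0,\ |F(x)|<1\}$. It is a closed semialgebraic set of dimension at most $2n-2$. If $x\in\Sigma\setminus N$, then a small one-sided neighborhood of $x$ in $\{|F|<1\}$ either lies in $W$ or is disjoint from $W$. In the first case we call $x$ \emph{good}. The set $\Sigma_0$ of good points is a union of components of $\Sigma\setminus N$, and it contains $\tilde p$.

\begin{theorem}\label{thm:edge}
The boundary of $\Sigma_0$ in $\Sigma$ has dimension at most $2n-3$. Hence, if $\Sigma_1$ is the component of $\Sigma$ containing $\tilde p$, all points of $\Sigma_1$ outside a semialgebraic set of dimension at most $2n-3$ are good.
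\end{theorem}

\begin{proof}
The second statement follows from the first, since a closed semialgebraic set of codimension at least two does not disconnect $\Sigma_1$. Suppose that the first statement fails. Then there is a small real analytic hypersurface $E$ of $\Sigma$ such that $N=E$ near $E$, and one side of $E$ in $\Sigma$ consists of good points. We derive a contradiction in two steps.

\medskip
\noindent\textbf{Step 1: The shape of $W$ along the edge.}
Work in a Siegel chart. Write $E=\{\rho=\eta=0\}$, where $\eta=\eta(z',\re w)$ is real analytic and $\eta>0$ on the good side. Complete $(\eta,\rho)$ to real analytic coordinates $(e,\eta,\rho)$.

Near a generic point of $E$, the Weierstrass preparation theorem writes $Q$ as the product of a unit, a power $\eta^m$, and a monic polynomial in $\rho$ all of whose roots vanish for $\eta=0$. At a generic point, the discriminant of the square-free part of this polynomial is a power of $\eta$ times a unit. We apply Puiseux's theorem with parameters. On each of the sets $\pm\eta>0$, the roots are analytic functions of $(e,|\eta|^{1/\nu})$ for some $\nu$, and distinct roots never meet. In particular, each root is either everywhere real or nowhere real on such a set. After one more generic choice of the point, every nonzero root is a power of $|\eta|$ times a nonvanishing continuous function.

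The sphere contains no complex curves, so we may also assume that $E$ is not tangent to the complex tangent space of $\Sigma$ at the chosen point. After a Heisenberg translation, a unitary change of $z'$ and a rescaling of $\eta$, this point is the origin and
\begin{equation}\label{eq:eta}
\eta=\im z_1+\mathrm{const}\cdot\re w+O(|z'|^2+|w|^2).
\end{equation}

Take a small coordinate box around the origin. Let $\cC$ be the component of $\{Q\neq0\}$ in this box that contains the points with $\eta>0$ and $\rho>0$ sufficiently small. Then $\cC\subset W\cap\cH$, and $\pi$ identifies $\cC$ with a component of the part of $\Omega$ in the box. There are three possibilities.
\begin{enumerate}[(a)]
\item There is a positive root over $\eta>0$. If $g$ is the smallest one, then $\cC=\{\eta>0,\ 0<\rho<g\}$.
\item There is no such root, and $m>0$. Then $\cC=\{\eta>0,\ \rho>0\}$.
\item There is no such root, and $m=0$. Since $0\in N$, there is a positive root over $\eta<0$. If $g$ is the largest one, then $\cC=\{\eta\geq0,\ \rho>0\}\cup\{\eta<0,\ \rho>g\}$.
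\end{enumerate}
In cases (a) and (c) we have, near the origin,
\[
g=|\eta|^a(c+o(1)),\qquad c>0,\quad a\in\mathbb Q_{>0}.
\]

\medskip
\noindent\textbf{Step 2: Blowing up.}
We use two families of scalings. The first is $A_{0,\delta}$ with $\delta\downarrow0$. By \eqref{eq:eta},
\[
\delta^{-1/2}\,\eta\circ A_{0,\delta}\to\im z_1
\]
locally uniformly. The second is used when $a>2$. It is
\[
A_t=A_{q_t,|t|^a},\qquad q_t=\big((it,0,\dots,0),it^2\big),\qquad t\to0.
\]
Since $|t|^{a/2}=o(|t|)$, we have $t^{-1}\eta\circ A_t\to1$ locally uniformly.

Let $f(y,v)$ be the Bergman kernel, written in the Siegel chart, at the point $((iy,0,\dots,0),iv)$. It is a quotient of two convergent power series. Any such quotient has a \emph{leading part} $L$ for the weights $(1,b)$, $b>0$: the quotient of the weighted homogeneous parts of lowest weight of its numerator and denominator. The function $L$ is rational. For some number $\sigma$ and all $(y,v)$ outside a proper algebraic set,
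\begin{equation}\label{eq:leading}
f(\lambda y,\lambda^bv)=\lambda^\sigma\big(L(y,v)+o(1)\big),\qquad\lambda\downarrow0.
\end{equation}

\begin{claim}
Case {\rm (a)} with $a\geq2$ does not occur.
\end{claim}

\begin{proof}
If $a=2$, then $A_{0,\delta}^{-1}\cC$ converges to $T=\{\im z_1>0,\ 0<\rho<c(\im z_1)^2\}$. If $a>2$, then $A_t^{-1}\cC$ converges to $T=\{0<\rho<c\}$ as $t\downarrow0$. In both cases the upper boundary of $T$ is strongly pseudoconcave. So there is an embedded polydisc, not contained in $\overline T$, whose Hartogs figure is relatively compact in $T$. The figure eventually lies in the rescaled $\cC$. Since $\Omega$ is pseudoconvex, so does the polydisc. This contradicts the convergence.
\end{proof}

\begin{claim}
Case {\rm (b)} does not occur, and neither do cases {\rm (a)} and {\rm (c)} with $a<2$.
\end{claim}

\begin{proof}
In each of these cases $A_{0,\delta}^{-1}\cC$ converges to the convex domain $T_0=\cH\cap\{\im z_1>0\}$. By Lemma \ref{lem:scaling},
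\[
\delta^{n+1}f(\sqrt\delta\,y,\delta v)\to K_{T_0}\big((iy,0,\dots,0),iv\big),\qquad y>0,\ v>y^2.
\]
By \eqref{eq:leading} with $b=2$, the limit is a weighted homogeneous rational function of $(y,v)$. Its restriction to $v=1$ is then rational, which contradicts Lemma \ref{lem:model}.
\end{proof}

\begin{claim}
Case {\rm (c)} with $a\geq2$ does not occur.
\end{claim}

\begin{proof}
Suppose first that $a=2$. Then $A_{0,\delta}^{-1}\cC$ converges to the convex domain
\[
T=\{\rho>c\,\min(\im z_1,0)^2\}.
\]
As in the previous claim, $K_T((iy,0,\dots,0),iv)$ equals the leading part $L$ of $f$ for the weights $(1,2)$, and $\sigma=-2n-2$. The identity $L(\lambda y,\lambda^2v)=\lambda^{-2n-2}L(y,v)$ is an identity of rational functions. It therefore also holds for $\lambda=-1$, so $L$ is even in $y$. Now let $v\downarrow1+c$. The point with $y=1$ stays in a compact subset of $T$, so $L(1,v)$ is bounded. The point with $y=-1$ tends to the boundary of the convex domain $T$, so $L(-1,v)\to\infty$. This is a contradiction.

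Suppose now that $a>2$. Put $\tilde f(y,s)=f(y,y^2+s)$, and let $L$ be its leading part for the weights $(1,a)$. The sets $A_t^{-1}\cC$ converge to $\cH$ as $t\downarrow0$, and to $\{\rho>c\}$ as $t\uparrow0$. Apply Lemma \ref{lem:scaling} at the point $(0,is)$, where $s>c$. This gives
\[
|t|^{a(n+1)}\tilde f(t,|t|^as)\longrightarrow
\begin{cases}
c_ns^{-n-1},&t\downarrow0,\\
c_n(s-c)^{-n-1},&t\uparrow0.
\end{cases}
\]
The first limit shows that $\sigma=-a(n+1)$ and $L(1,s)=c_ns^{-n-1}$. By homogeneity, $L(y,s)=c_ns^{-n-1}$ for all $y>0$. Since $L$ is rational, this holds identically. The second limit gives $L(-1,s)=c_n(s-c)^{-n-1}$, which is impossible because $c>0$.
\end{proof}

The three claims cover all cases, and Theorem \ref{thm:edge} is proved.
\end{proof}

\section{Uniformization: Proofs of Theorems \ref{thm:spherical} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
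Suppose that $\Omega$ is a rational ball quotient. Let $F$ be a local lift of $G$ to $\bB^n$. The transformation law for Galois coverings \cite{Bell82,EXX1} gives
\begin{equation}\label{eq:poincare}
K(z,\bar w)=\frac{n!}{\pi^n}\sum_{\gamma\in\Gamma}\frac{\det(\gamma\circ F)'(z)\,\overline{\det F'(w)}}{\big(1-\langle\gamma F(z),F(w)\rangle\big)^{n+1}}.
\end{equation}
As an $(n,n)$-form, this is the pullback of a rational form that is invariant under $\Gamma\times\Gamma$. That form descends to the quotient, so $K$ is rational.

Conversely, let $K$ be rational. By Lemma \ref{lem:max} we may assume that $\Omega=\Omega^*$. We use the notation of Section \ref{sec:edge}.

Choose an algebraic hypersurface $Z'=\{h=0\}$ such that $F\colon Y\to\bC^n$ is a finite covering over $\bC^n\setminus Z'$. We may assume that $F(p)\notin Z'$. The set $W\setminus F^{-1}(Z')$ is connected. By Lemma \ref{lem:polar}, it lies in a component $W'$ of $F^{-1}(\bB^n\setminus Z')$. Let $d$ be the degree of $F$ on $W'$.

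Let $bW'$ be the set of points of $\overline{W'}$ that lie over $\partial\bB^n\setminus Z'$. Since $\dim(Z'\cap\partial\bB^n)\leq2n-3$, the set $\partial\bB^n\setminus Z'$ is connected, and $bW'$ is a $d$-sheeted covering of it.

\medskip
\noindent\textbf{Step 1: $bW'\subset\Sigma_1$.}
The set $\Sigma'=bW'\cap\Sigma_1$ is a union of components of $bW'$, and it contains $\tilde p$. So it is a covering of $\partial\bB^n\setminus Z'$ of some degree $d'$, with $1\leq d'\leq d$.

Choose a regular function $t$ on $Y$ that separates the points of a generic fiber of $F$ and is integral over $\bC[F]$. For instance, multiply a generic linear function of $\pi$ by a suitable polynomial in $F$. For $\zeta\in\partial\bB^n\setminus Z'$, put
\[
R(\zeta,X)=\prod_{x\in\Sigma',\ F(x)=\zeta}(X-t(x)).
\]
The coefficients of $R$ are bounded, and locally they are restrictions of holomorphic functions. The set $Z'\cap\partial\bB^n$ has codimension at least two in the sphere. It therefore has cutoff functions with shrinking supports whose gradients tend to zero in $L^1$. It follows that the coefficients are CR functions on the whole sphere, in the sense of distributions. They extend holomorphically to $\bB^n$, and the extensions agree with the local ones.

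Now $R(F(x),t(x))$ is holomorphic on $W'$ and vanishes near $\Sigma'$, so it vanishes identically. Thus $t$ takes at most $d'$ values on each fiber of $W'$. This gives $d=d'$, as required.

Let $E_0\subset\partial\bB^n$ be the image of the set of points of $bW'$ that are not good. By Step 1 and Theorem \ref{thm:edge},
\[
\dim E_0\leq2n-3.
\]

\medskip
\noindent\textbf{Step 2: $W'\subset W$.}
Put $A=W'\setminus W$. This is a semialgebraic set, closed in $W'$. For almost every complex affine $2$-plane $\Lambda$, we have $\dim(E_0\cap\Lambda)\leq1$ and $h|_\Lambda\not\equiv0$. For such $\Lambda$, the set $E_0\cap\Lambda$ lies in the zero set of a nonzero holomorphic polynomial $h_1$ on $\Lambda$.

On the complex surface $W'\cap F^{-1}(\Lambda)$, consider
\[
\varphi=\log|(h_1h)\circ F|+|F|^2.
\]
Take a sequence in $A\cap F^{-1}(\Lambda)$ that leaves every compact subset of $W'$. It cannot accumulate at a good point, so its image accumulates only on $Z'\cup E_0$. Hence $\varphi\to-\infty$ along the sequence.

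If $\varphi\not\equiv-\infty$ on $A\cap F^{-1}(\Lambda)$, then $\varphi$ attains its maximum on that set at a point where it is smooth and strictly plurisubharmonic. But the complement of $A\cap F^{-1}(\Lambda)$ in the surface is locally pseudoconvex. On the complement of a locally pseudoconvex open set in a surface, a strictly plurisubharmonic function has no local maximum \cite{Sl}. We conclude that $F(A)\cap\Lambda\subset\{h_1h=0\}$. Since this holds for almost every $\Lambda$, we obtain $\dim A\leq2n-2$.

Closed sets of locally finite $(2n-2)$-dimensional measure are removable for square integrable holomorphic functions \cite{HP}. So if $x\in A$, every function in the Bergman space of $\Omega$ extends, without change of norm, to a fixed neighborhood of $\pi(x)$. Then $K$ extends as well, and $Q(x,\bar x)\ne0$ by \eqref{eq:coprime}. As $x\in\overline W$, this gives $x\in W$, a contradiction. Hence $A$ is empty.

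\medskip
\noindent\textbf{Step 3: $d=1$.}
Suppose that $d\geq2$. Over a small open subset of $\partial\bB^n\setminus(Z'\cup\overline{E_0})$, choose two different sheets $x(\zeta)$ and $x'(\zeta)$ of $bW'$. Both consist of good points. Also $\pi(x)\neq\pi(x')$, because $Y\subset\bC^n\times\bC^n$ and $F(x)=F(x')$.

The pairs $(x(\zeta),\overline{x'(\zeta)})$ form a maximally totally real submanifold of $S$. By Lemma \ref{lem:polar}, we can therefore choose $\zeta$ so that $r^{n+1}k$ is regular, with value $n!/\pi^n$, at each of the points $(x,\bar x)$, $(x,\bar x')$ and $(x',\bar x')$. For $s<1$ close to $1$, let $x_s$ and $x_s'$ be the points over $s\zeta$ near $x$ and $x'$. The function $r$ takes the same value on all pairs formed from them. Therefore
\[
\frac{|k(x_s,\bar x_s')|^2}{k(x_s,\bar x_s)\,k(x_s',\bar x_s')}\longrightarrow1\qquad(s\uparrow1).
\]
This contradicts Lemma \ref{lem:offdiag}. So $F\colon W'\to\bB^n\setminus Z'$ is biholomorphic.

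\medskip
\noindent\textbf{Step 4: The group.}
Let $Z_1$ be an algebraic hypersurface containing $Z\cup\pi(F^{-1}(Z'))$. We may assume that $p\notin Z_1$. The sheets of $W$ over $\Omega$ near $p$ define branches $F_1=F,F_2,\dots$ of the algebraic map $F$. Each is biholomorphic near $p$ and maps $\Omega$ into $\bB^n$.

Each branch also maps $\partial\Omega$ into the sphere. Otherwise some point of $\overline{W'}$ over $\partial\Omega$ would be mapped into $\bB^n\setminus Z'$. That point would belong to $W'\subset W$, which is impossible. By the theorem of Poincar\'e and Alexander \cite{Al}, $F_j=\gamma_j\circ F$ for some automorphism $\gamma_j$ of $\bB^n$.

The $\gamma_j$ form a finite group $\Gamma$, the monodromy group of $F$ on $\Omega\setminus Z$. After composing $F$ with an automorphism, we may assume that $\Gamma\subset U(n)$. The map $F$ takes each fiber of $\pi|_W$ bijectively onto a free $\Gamma$-orbit. By Steps 2 and 3, the map
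\[
G(z)=\Gamma F(z)
\]
is therefore a biholomorphism from $\Omega\setminus Z_1$ onto $B_1/\Gamma$. Here $B_1\subset\bB^n$ is open and $\Gamma$-invariant, and its complement in $\bB^n$ lies in an algebraic hypersurface. In particular, \eqref{eq:poincare} holds.

It remains to show that $G$ is rational. Let $\widetilde F$ be any branch of $F$, obtained by continuation along a loop in $\bC^n$ that avoids the singularities of $F$. Continue \eqref{eq:poincare} along this loop in $z$, keeping $w$ fixed. Since $K$ is rational, the right side is unchanged when $F(z)$ is replaced by $\widetilde F(z)$. As a rational function of $\overline{F(w)}$, the right side has, for generic $z$, poles exactly on the hyperplanes dual to the points of $\Gamma F(z)$. Hence $\widetilde F(z)\in\Gamma F(z)$. It follows that $u\circ F$ is single valued and algebraic for every $\Gamma$-invariant polynomial $u$. So each $u\circ F$ is rational, and so is $G$.
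\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $K$ be rational. Outside a semialgebraic set of dimension at most two, $\partial\Omega^*$ is a real analytic hypersurface whose Levi form, near each point, is either identically zero or nowhere zero. Suppose that the Levi form is nonzero at some such point $p$. Then $\Omega^*$ lies on the pseudoconvex side only.

By the localization theorem of Engli\v s \cite{En} (see also \cite{HHL}), Fefferman's expansion \cite{Fe} holds near $p$:
\[
K=\phi\,\varrho^{-3}+\psi\log\varrho,
\]
where $\varrho$ is a defining function and $\phi,\psi$ are smooth. As in \cite{EXX1}, the identity $QK=P$ forces $\psi$ to vanish to infinite order on the boundary. By the theorem of Burns and Graham \cite{Gr}, $p$ is spherical. Theorem \ref{thm:spherical} now shows that $\Omega^*$, and hence $\Omega$, is a rational ball quotient.

For the last statement of (i), note that $\partial\Omega^*\subset\partial\Omega$, and that the two boundaries agree near any strongly pseudoconvex point of $\partial\Omega$. So either hypothesis excludes the Levi-flat alternative. The converse was proved together with \eqref{eq:poincare}.

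\smallskip
(ii) The ``if'' part is clear. Let $K$ be rational and $\partial\Omega$ be $C^1$. Then $\Omega=\Omega^*$, so $\partial\Omega$ and its Gauss map are semialgebraic. The boundary is real analytic outside a set of dimension at most two. Choose a unit vector that is neither a value of the Gauss map on this set nor a critical value of the Gauss map off this set. A support point of $\overline\Omega$ in that direction is strictly convex. By (i) and its proof, we obtain $\Gamma$ and $G$ as in Step 4.

The map $G$ is bounded, so it extends holomorphically to $\Omega$. By the maximum principle it takes values in $\bB^2/\Gamma$. Likewise, the inverse of $G$ extends to a holomorphic map $\tau\colon\bB^2/\Gamma\to\overline\Omega$.

By Kerzman and Rosay \cite{KR}, $\Omega$ has a negative continuous plurisubharmonic exhaustion function. Extend it by zero to $\partial\Omega$ and pull it back to $\bB^2$ by $\tau$. The pullback is continuous, and plurisubharmonic outside an analytic set, hence plurisubharmonic. By the maximum principle it is negative. So $\tau$ takes values in $\Omega$, and $G\colon\Omega\to\bB^2/\Gamma$ is biholomorphic.

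Since $\bB^2/\Gamma$ is smooth, $\Gamma$ is generated by reflections, by the Chevalley--Shephard--Todd theorem. Suppose that $\Gamma$ is nontrivial. Choose unitary coordinates in which $\{\zeta_2=0\}$ is a mirror, with pointwise stabilizer of order $l\geq2$. Near the nonzero points of the mirror, $(\zeta_1,u)=(\zeta_1,\zeta_2^l)$ are coordinates on the quotient.

An algebraic map that is locally biholomorphic at one point of the line $\{u=0\}$ continues as a local biholomorphism along every path in that line avoiding a certain finite set. Hence $\tau$ extends biholomorphically across a generic point of the circle $\{|\zeta_1|=1,\ u=0\}$. Near that point, $\tau$ maps
\[
\{|\zeta_1|^2+|u|^{2/l}=1\}
\]
into $\partial\Omega$. By invariance of domain, the image is open in $\partial\Omega$. So this set is a $C^1$ hypersurface near the point. But it has no tangent plane at $u=0$ when $l\geq2$. Therefore $\Gamma$ is trivial, and $G$ is a rational biholomorphism onto $\bB^2$.
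\end{proof}

\appendix

\section{Convergence of the kernel under scaling}\label{app:scaling}

Results of the following kind are classical for smooth boundaries (cf.\ \cite{BSY}). We need a version for arbitrary boundaries.

Let $\Omega\subset\bC^n$ be a bounded pseudoconvex domain. Let $(z',w)$ be holomorphic coordinates on a neighborhood $U$ of a boundary point, centered at that point, and let $k$ be the Bergman kernel of $\Omega$ written in these coordinates. Let $\cC$ be a union of components of $\Omega\cap U$ with $\cC\subset\cH$.

\begin{lemma}\label{lem:scaling}
Let $A_j=A_{q_j,\delta_j}$, where $q_j\to0$ in $\partial\cH$ and $\delta_j\to0$. If $\cC_j=A_j^{-1}\cC$ converges to a convex domain $T$, then
\[
\delta_j^{n+1}k(A_jx)\to K_T(x)\qquad\text{for every } x\in T.
\]
\end{lemma}

\begin{proof}
We identify functions with $(n,0)$-forms, so that $L^2$ norms do not depend on the coordinates. Monotonicity of the kernel, together with an exhaustion of $T$ by relatively compact domains, gives $\limsup\delta_j^{n+1}k(A_jx)\leq K_T(x)$.

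For the lower bound, let $f$ be holomorphic on $T$ with $\|f\|=1$ and $|f(x)|^2=K_T(x)$. For $0<t<1$, the function $f_t(\xi)=f(x+t(\xi-x))$ is holomorphic on a dilate $T_t\supset\overline T$ of $T$, and its norm there is $t^{-n}$.

For $R>0$, set $\beta=w/(w+iR)$ in the rescaled coordinates. Then $|\beta|<1$ on $\cH$, and the set $\overline\cH\cap\{|\beta|^2\leq1/2\}$ is compact. For large $j$, its intersection with $\cC_j$ lies in $T_t$. Let $\chi=\chi_0(|\beta|^2)$, where $\chi_0$ is a fixed cutoff function equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,1]$. Transport $\chi f_t$ to $\cC$ by $A_j$, and extend it by zero to $\Omega$. The form $\alpha=\bar\partial(\chi f_t)$ satisfies
\[
i\bar\alpha\wedge\alpha\leq C|f_t|^2\,\mathbf 1_{\operatorname{supp}\alpha}\;i\partial\bar\partial|\beta|^2,
\]
with $C$ independent of $j$, $R$ and $t$.

In the unscaled coordinates, the pluriharmonic function $\psi=-\log|1-iw|$ vanishes at $0$ and is negative on $\overline\cH\setminus\{0\}$. Choose $M$ such that $M\psi\leq-3$ on $\cC$ outside a compact subset of $U$. Define
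\[
\varphi=\max\big(|\beta\circ A_j^{-1}|^2+M\psi,\,-1\big)\ \text{ on }\cC,\qquad \varphi=-1\ \text{ on }\Omega\setminus\cC.
\]
Then $\varphi$ is plurisubharmonic on $\Omega$ and $|\varphi|\leq1$. For large $j$, we have $i\partial\bar\partial\varphi=i\partial\bar\partial|\beta\circ A_j^{-1}|^2$ near $\operatorname{supp}\alpha$.

We use H\"ormander's estimate in the following form \cite[Appendix]{Bl}: if $i\bar\alpha\wedge\alpha\leq H\,i\partial\bar\partial\varphi$, then $\bar\partial u=\alpha$ has a solution with $\int|u|^2e^{-\varphi}\leq\int He^{-\varphi}$. Since $|w|\geq R/2$ on the support of $\alpha$ in the rescaled coordinates, we obtain
\[
\|u\|^2\leq C'\int_{T_t\cap\{|w|\geq R/2\}}|f_t|^2=:\varepsilon(R)^2.
\]
Note that $\varepsilon(R)\to0$ as $R\to\infty$.

The function $\chi f_t-u$ is holomorphic on $\Omega$, with norm at most $t^{-n}+\varepsilon(R)$. For large $R$ and $j$, $u$ is holomorphic on a fixed ball about $x$ in the rescaled coordinates. Hence $|u(x)|\leq C_x\varepsilon(R)$, and
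\[
\liminf_j\delta_j^{n+1}k(A_jx)\geq\Big(\frac{|f(x)|-C_x\varepsilon(R)}{t^{-n}+\varepsilon(R)}\Big)^2.
\]
Let $R\to\infty$ and then $t\to1$.
\end{proof}

\begin{lemma}\label{lem:offdiag}
Let $U,U'$ be disjoint coordinate balls centered at two boundary points. Suppose that, in the respective coordinates, $\cC=\cH\cap U$ is a component of $\Omega\cap U$ and $\cC'=\cH\cap U'$ is a component of $\Omega\cap U'$. Let $x_\delta\in\cC$ and $x'_\delta\in\cC'$ be the points with coordinates $(0,i\delta)$. Then
\[
|K(x'_\delta,\bar x_\delta)|^2=o\big(K(x_\delta)K(x'_\delta)\big)\qquad(\delta\downarrow0).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:scaling} applies both to $\Omega$ and to $\cC$. So $K(x_\delta)/K_{\cC}(x_\delta)\to1$, and similarly for $\cC'$. The function $f=K(\cdot,\bar x_\delta)/\sqrt{K(x_\delta)}$ has norm one on $\Omega$, and
\[
K(x_\delta)=|f(x_\delta)|^2\leq K_{\cC}(x_\delta)\|f\|^2_{\cC}.
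\]
Therefore $\|f\|_{\cC}\to1$ and $\|f\|_{\cC'}\to0$. It follows that $|f(x'_\delta)|^2\leq K_{\cC'}(x'_\delta)\|f\|_{\cC'}^2=o(K(x'_\delta))$.
\end{proof}

\section{The kernel of one half of the Siegel domain}\label{app:model}

\begin{lemma}\label{lem:model}
Let $T_0=\cH\cap\{\im z_1>0\}$. There are constants $a_0,a_1>0$ such that
\[
K_{T_0}\big((iy,0,\dots,0),i\big)=a_0y^{-2}+a_1\log(1/y)+O(1),\qquad y\downarrow0.
\]
In particular, this function of $y$ is not rational.
\end{lemma}

\begin{proof}
Take the Fourier transform in $\re w$, as in \cite{Ha}. This gives
\[
K_{T_0}(z',w)=\frac1\pi\int_0^\infty\tau e^{-2\tau\im w}K_\tau(z')\,d\tau,
\]
where $K_\tau$ is the Bergman kernel of $\{\im z_1>0\}\times\bC^{n-2}$ with weight $e^{-2\tau|z'|^2}$. Let $\kappa(s)$ be the Bergman kernel of the upper half-plane with weight $e^{-|z|^2}$, evaluated at $is$. Separating variables and rescaling, we get
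\begin{equation}\label{eq:wedge}
K_{T_0}\big((iy,0,\dots,0),i\big)=C\int_0^\infty\tau^ne^{-2\tau}\kappa(\sqrt{2\tau}\,y)\,d\tau,\qquad C>0.
\end{equation}

Since $e^{-|z|^2}=|e^{-z^2/2}|^2e^{-2(\im z)^2}$, a second Fourier transform gives
\[
\kappa(s)=\frac{e^{-s^2}}{2\pi}\int_{-\infty}^\infty\frac{e^{-2\xi s}}{I(\xi)}\,d\xi,\qquad I(\xi)=\int_0^\infty e^{-2y^2-2\xi y}\,dy.
\]
For $\xi\leq1$ we have $I(\xi)\geq\mathrm{const}\cdot e^{\xi^2/2}$. So the part $\xi\leq1$ of the first integral is $O(e^{2s^2})$. For $\xi\geq1$, expanding $e^{-2y^2}$ gives $I(\xi)=(2\xi)^{-1}(1-\xi^{-2}+O(\xi^{-4}))$, and hence
\[
1/I(\xi)=2\xi+2\xi^{-1}+O(\xi^{-3}).
\]
Therefore, uniformly for $s>0$,
\[
\kappa(s)=\frac1{4\pi s^2}+\frac1\pi\log\frac1s+O(e^{s^2}).
\]
Substituting this into \eqref{eq:wedge}, for $y\leq1/2$, proves the lemma.
\end{proof}

\end{document}
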